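\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}
\title{A threshold for the irreducibility of moduli spaces of 1-dimensional sheaves on surfaces.}
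\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.}
We attach an intersection-theoretic number $\theta(H)$ to an ample class $H$ on an arbitrary smooth projective surface. If $\theta(H)<1$ and $n\gg0$, the stack of pure 1-dimensional sheaves of class $nH$ and the moduli space of semistable ones are irreducible and normal of the expected dimension. If $\theta(H)>1$, the number of irreducible components of the stack tends to infinity with $n$, and their dimensions divided by $n^2$ fill an explicit interval. The same holds for the moduli space of stable sheaves with a fixed nonzero Euler characteristic, provided the surface has no negative smooth rational curve.
\end{flushleft}

\section{Introduction.}
Let $X$ be a smooth connected projective surface over $\bc$, with canonical class $K$ and geometric genus $p_g$. For $\beta\in NS(X)$ and $\chi\in\mathbb{Z}$, let $\mm(\beta,\chi)$ be the stack of all pure 1-dimensional sheaves with first Chern class $\beta$ and Euler characteristic $\chi$. Fix a polarization $\mo_X(1)$, and write $M^{ss}(\beta,\chi)$ and $M(\beta,\chi)$ for the coarse moduli spaces of semistable and of stable sheaves.

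In positive rank, moduli spaces of sheaves on any surface become irreducible of the expected dimension when $c_2$ is large, by Gieseker--Li \cite{gl} and O'Grady \cite{og}. In rank 0 the corresponding question concerns $\beta=nH$ with $H$ ample and $n$ large.

Le Potier \cite{lp} proved irreducibility on $\p^2$. Yuan \cite{y1} proved it for many classes on rational surfaces all of whose effective summands meet $K$ negatively. In \cite{y2} she obtained a general dimension bound for sheaves on non-reduced curves, with applications to Fano surfaces and to surfaces with trivial canonical bundle. Bounds of this kind underlie the $\chi$-independence theorem of Maulik--Shen \cite{ms} and the stabilization of Betti numbers on del Pezzo surfaces \cite{pssz}. For general surfaces, the irreducibility question arises in the work of Si--Zhang \cite{sz} on stabilization.

We show that the answer depends on $H$, through the number
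\[\theta(H):=\sup\frac{\sum_i d_i^2\max\{K.C_i,0\}}{H^2-N^2}.\]
The supremum is over all numerical equivalences $H\equiv N+D$, where $N$ is a real nef class and $D=\sum_i d_iC_i$ is a nonzero effective $\mathbb{R}$-divisor with distinct integral components $C_i$.

\begin{thm}[Theorem \ref{irr}]\label{inA}
If $\theta(H)<1$, then for $n\gg0$ and all $\chi$ the following hold.

(1) $\mm(nH,\chi)$ is an irreducible normal local complete intersection of dimension $n^2H^2+p_g$.

(2) Its singular locus and the locus of sheaves with non-integral support have codimension at least $cn$, for a constant $c>0$.

(3) $M^{ss}(nH,\chi)$ is irreducible and normal, and $M(nH,\chi)$ is locally factorial.
\end{thm}

With the same range for $(N,D)$, now allowing $D=0$, put
\[e(H):=\frac12\sup\Big(N^2-H^2+\sum_i d_i^2\max\{K.C_i,0\}\Big).\]
Thus $e(H)>0$ exactly when $\theta(H)>1$.

\begin{thm}[Theorem \ref{red}]\label{inB}
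For every $H$ and $\chi$ we have
\[\dim\mm(nH,\chi)=(H^2+e(H))n^2+o(n^2).\]
For every real $t\in[0,e(H)]$ the stack has an irreducible component of dimension $(H^2+t)n^2+o(n^2)$. In particular, if $\theta(H)>1$ then the number of components tends to infinity with $n$.

If $X$ contains no smooth rational curve of negative self-intersection, the same statements hold for $M(nH,\chi)$, for every fixed $\chi\neq0$.
\end{thm}

For instance, Theorem \ref{inA} applies to every ample class on every Hirzebruch surface, and to suitable classes on minimal surfaces of Kodaira dimension 1. On a very general surface of degree $d\geq6$ in $\p^3$, the dimensions of the components of $M(nH,1)$, divided by $n^2$, fill the interval $[d,\frac{d(d-3)}2]$. There are also rational surfaces on which $M(nH,1)$ is reducible for all large $n$.

Two cases remain open here. One is the borderline value $\theta(H)=1$. The other is the stable locus when every pair $(N,D)$ showing $\theta(H)>1$ involves a negative smooth rational curve. In that case the extra components of the stack may consist of unstable sheaves.

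The proofs rest on a dimension count. We first bound the dimension of a family of sheaves $F$ with fixed support $\Gamma$ by $\frac12(\Gamma^2+K.c_1(\mathcal{E}nd(F)))$. This refines the bound of \cite{y2} and treats all supports at once. Our proof is a local form of the isotropy argument for the global nilpotent cone, due to Laumon, Faltings and Ginzburg (see \cite{gin}). We then let $\Gamma$ move. Imposing a component $C$ of multiplicity $k$ costs moduli for the support, but when $K.C>0$ it gains about $\frac12k^2K.C$ moduli for the sheaf. The number $\theta(H)$ is the supremum of the ratio of gain to cost. To realize the gain by stable sheaves, we glue bundles of large rank to a line bundle on a moving ample curve.

Section 2 collects elementary properties of $\theta$ and $e$. Section 3 contains the dimension estimates. The two theorems are proved in Sections 4 and 5, and Section 6 gives examples.

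\section{Some stacks and the threshold.}
We fix $X$ and an ample class $H\in NS(X)$.

\emph{Notations.}

(1) $x_+:=\max\{x,0\}$. We write $\hom$ and $\mathrm{ext}^i$ for the dimensions of $\Hom$ and $\Ext^i$.

(2) $\Div(\beta)$ is the projective scheme of effective divisors of class $\beta$. The morphism $\pi:\mm(\beta,\chi)\ra\Div(\beta)$ takes a sheaf to its Fitting support.

(3) $\mm(\beta,\chi)$ is locally of finite type, and its dimensions are those of stacks. The open substack of stable sheaves is a $\mathbb{G}_m$-gerbe over $M(\beta,\chi)$.

(4) We fix $b\geq1$ such that $bH\pm K$ are ample. Then $|K.C|\leq b\,H.C$ for every curve $C$.

\begin{defn}
A \textbf{splitting} of $H$ is a pair $(N,D)$, with $N\in N^1(X)_{\mathbb{R}}$ nef and $D=\sum d_iC_i$ an effective $\mathbb{R}$-divisor, such that $H\equiv N+D$. Here the $C_i$ are distinct integral curves. We put $Q(D):=\sum d_i^2(K.C_i)_+$.
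\end{defn}

Every splitting satisfies
\begin{equation}\label{basic}
H^2-N^2=H.D+N.D\geq H.D,\qquad Q(D)\leq b\,(\max_i d_i)\,H.D,
\end{equation}
and $d_i\leq H.D\leq H^2$. So $\theta(H)$ and $e(H)$ are finite, and $\theta(nH)=\theta(H)$. For $s>0$ define
\[e_s:=\frac12\sup\big\{N^2+Q(D)-H^2~\big|~(N,D)\text{ a splitting with all }d_i\leq s\big\}.\]

\begin{lemma}\label{cont}
The function $s\mapsto e_s$ takes every value in $[0,e(H)]$. The supremum defining $e_s$ is unchanged if we require $N$ to be ample.
\end{lemma}
\begin{proof}
The function is non-decreasing. It vanishes for $s\leq1/b$ by (\ref{basic}), and it equals $e(H)$ for $s\geq H^2$.

If $(N,D)$ is a splitting and $0<\lambda<1$, then $((1-\lambda)H+\lambda N,\lambda D)$ is a splitting with ample first entry. Letting $\lambda\ra1$ gives the second statement. These splittings also show that $H^2+2e_{\lambda s}\geq\lambda^2(H^2+2e_s)$. Together with monotonicity, this makes $e_s$ continuous in $s$.
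\end{proof}

\section{Sheaves with arbitrary supports.}
We begin with a local statement. Let $k$ be an algebraically closed field of characteristic 0, let $R=k[[t]]$, let $\fg=\mathfrak{gl}_r$, and let $\gamma\in\fg(R)$. The torsion submodule of the cokernel of $\ad\gamma$ on $\fg(R)$ is
\[T=\big(\fg(R)\cap[\gamma,\fg(k((t)))]\big)\big/[\gamma,\fg(R)].\]

\begin{lemma}\label{local}
(1) The formula
\[\omega([\gamma,a],[\gamma,a'])=\Res\tr(\gamma[a,a'])\,dt\]
defines a non-degenerate alternating $k$-bilinear form on $T$.

(2) Let $t=u^m$, with $m$ such that $k[[u]]$ contains the eigenvalues of $\gamma$. Let $\partial,\partial'$ be derivations of $k[[u]]$, not necessarily $k$-linear, which preserve $R$ and kill these eigenvalues. Then $\partial\gamma$ and $\partial'\gamma$ define elements of $T$, and $\omega(\partial\gamma,\partial'\gamma)=0$.
\end{lemma}
\begin{proof}
(1) We have $\tr(\gamma[a,a'])=\tr([\gamma,a]a')=-\tr(a[\gamma,a'])$. So the residue vanishes if $a'\in\fg(R)$ or if $a'$ commutes with $\gamma$, and likewise for $a$. Hence $\omega$ is well defined.

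For the residue pairing on $\fg(k((t)))$, the orthogonal of $P=[\gamma,\fg(R)]$ is $\{a'\,|\,[\gamma,a']\in\fg(R)\}$. Since $P$ is a finitely generated $R$-module, $P^{\perp\perp}=P$. This is the non-degeneracy of $\omega$.

(2) Over $k((u))$ write $\gamma=g\gamma_0g^{-1}$ with $\gamma_0$ in upper triangular Jordan form. Then $\partial\gamma_0=0$, so $\partial\gamma=[\gamma,a]$ with $a=-(\partial g)g^{-1}$. The linear equation $\partial\gamma=[\gamma,\cdot\,]$ is then solvable over $k((t))$ as well, so $\partial\gamma$ defines an element of $T$. Define $a'$ from $\partial'$ in the same way.

We may compute the residue over $k((u))$, where it gets multiplied by $m$. As in (1), we may change $a$ and $a'$ by elements of $\fg(k[[u]])$ or of the centralizer of $\gamma$. By the Iwasawa decomposition, $g=hp$ with $h\in GL_r(k[[u]])$ and $p$ upper triangular. Then
\[a\equiv-h(\partial p)p^{-1}h^{-1},\qquad a'\equiv-h(\partial'p)p^{-1}h^{-1}\pmod{\fg(k[[u]])}.\]
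These two representatives and $\gamma$ all become upper triangular after conjugation by $h^{-1}$. For them, $\tr(\gamma[a,a'])=0$.
\end{proof}

\begin{prop}\label{fibre}
Let $\Gamma=\sum k_iC_i$ be an effective divisor, and let $\mz$ be an irreducible component of $\pi^{-1}(\Gamma)$. There are integers $l_i$ with $k_i\leq l_i\leq k_i^2$ such that
\[\dim\mz\leq\frac12\Big(\Gamma^2+\sum_i l_i\,K.C_i\Big).\]
\end{prop}
\begin{proof}
Give $\mz$ its reduced structure, and choose a smooth morphism $Z\ra\mz$ from a smooth variety. Let $k$ be an algebraic closure of $\bc(Z)$, and let $F$ be the corresponding sheaf on $X_k$. Let $V\subset\Ext^1(F,F)$ be the image of the Kodaira--Spencer map on $\mathrm{Der}_{\bc}(k)$. Since $\mz$ is generically smooth,
\[\dim\mz=\dim_kV-\hom(F,F).\]
Put $\me^j=\mathcal{E}xt^j(F,F)$. As $F$ has projective dimension 1, only $\me^0$ and $\me^1$ are nonzero, and there is an exact sequence
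\[0\ra H^1(\me^0)\ra\Ext^1(F,F)\ra H^0(\me^1)\ra0.\]
Let $\mt\subset\me^1$ be the maximal 0-dimensional subsheaf, and let $\ell$ be its length.

\emph{Step 1. The image of $V$ in $H^0(\me^1)$ has dimension at most $\ell/2$.}

Let $z$ be a closed point of $\Gamma_k$. Choose $x,y\in\bc(X)$ which are \'etale coordinates at $z$, with $x$ non-constant on each $C_i$ through $z$. Put $t=x-x(z)$. By purity, the completion of $F$ at $z$ is a free $k[[t]]$-module of finite rank. In a basis, $y$ acts by a matrix $\gamma$, and $y-\gamma$ is a presentation matrix of this completion. So the completion of $\me^1$ is the cokernel of $\ad\gamma$, and $\mt_z=T$.

A derivation $\partial\in\mathrm{Der}_{\bc}(k)$ acts on $\mo_{X_k}$ and on its completion at $z$. It kills $x$ and $y$ and preserves $k[[t]]$. The germ at $z$ of its Kodaira--Spencer class is represented, up to sign, by $\partial\gamma$.

We check the hypotheses of Lemma \ref{local} (2). If $z$ is a $\bc$-point of $X$, then $\partial t=0$, and $\partial$ extends to $k[[u]]$ with $\partial u=0$. Otherwise $z$ lies over the generic point of some $C_i$. Then $\Gamma_{red}$ is smooth at $z$ with local parameter $t$, and we can take $m=1$. In both cases the eigenvalues of $\gamma$ are algebraic over $\bc(x)$, because $\Gamma$ is defined over $\bc$. Hence $\partial$ kills them.

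So the image of $V$ lies in $\bigoplus_z\mt_z$, and its projection to each $\mt_z$ is isotropic for a non-degenerate form. This proves Step 1, and gives
\begin{equation}\label{half}
\dim\mz\leq h^1(\me^0)+\frac\ell2-h^0(\me^0)=-\chi(\me^0)+\frac\ell2.
\end{equation}

\emph{Step 2. We evaluate the right hand side of (\ref{half}).}

The complex $R\mathcal{H}om(F,F)$ is self-dual, and $\me^0$ is a torsion sheaf. Taking $\mathcal{H}^0$ of the dual gives
\[\me^0\cong\mathcal{E}xt^1(\me^1,\mo_X)\cong\mathcal{E}xt^1(\me^1/\mt,\mo_X).\]
By Serre duality, $\chi(\me^1/\mt)=-\chi(\me^0\otimes K)=-\chi(\me^0)-K.c_1(\me^0)$. By Riemann--Roch,
\[-\Gamma^2=\chi(\me^0)-\chi(\me^1)=2\chi(\me^0)+K.c_1(\me^0)-\ell.\]
Therefore (\ref{half}) reads $\dim\mz\leq\frac12(\Gamma^2+K.c_1(\me^0))$.

At the generic point of $C_i$, the sheaf $F$ is a sum of cyclic modules of lengths $\lambda_j$, with $\sum\lambda_j=k_i$. The length of $\me^0$ there is $l_i=\sum_{j,j'}\min\{\lambda_j,\lambda_{j'}\}$, which lies between $k_i$ and $k_i^2$.
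\end{proof}

Now we let the support move. The \emph{type} of $\Gamma=\sum k_iC_i$ is the collection of pairs $(k_i,[C_i])$, with $[C_i]\in NS(X)$. The types divide $\Div(nH)$ into finitely many constructible sets. Given $\Gamma\in\Div(nH)$, put
\[I=\{i\,|\,C_i^2\geq0\},\qquad N_\Gamma=\sum_{i\in I}C_i,\qquad D_\Gamma=\Gamma-N_\Gamma.\]
Then $(N_\Gamma,D_\Gamma)$ is a splitting of $nH$, and $\sum_{i\in I}C_i^2\leq N_\Gamma^2$.

\begin{prop}\label{type}
The sheaves in $\mm(nH,\chi)$ whose support has the type of $\Gamma$ form a locus of dimension at most
\[\frac12\Big(n^2H^2+\sum_{i\in I}C_i^2+Q(D_\Gamma)\Big)+2bH^2n.\]
\end{prop}
\begin{proof}
An integral curve $C$ moves in a family of dimension at most $h^0(\mo_C(C))$. This number is 0 if $C^2<0$. If $C^2\geq0$, Riemann--Roch and Clifford's inequality on the integral Gorenstein curve $C$ give
\[h^0(\mo_C(C))\leq\max\Big\{\frac{C^2-K.C}2,\ \frac{C^2}2+1\Big\}\leq\frac{C^2}2+b\,H.C.\]
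So the supports in question form a set of dimension at most $\frac12\sum_{i\in I}C_i^2+bH^2n$.

The coefficient $d_i$ of $C_i$ in $D_\Gamma$ is $k_i$ or $k_i-1$, so $k_i^2\leq d_i^2+2k_i$. By Proposition \ref{fibre}, the fibres of $\pi$ over this set have dimension at most $\frac12(n^2H^2+Q(D_\Gamma))+bH^2n$. Adding the two bounds proves the proposition.
\end{proof}

\section{Irreducibility below the threshold.}
Throughout this section $\theta:=\theta(H)<1$ and $\beta=nH$ with $n\gg0$. All constants depend only on $X$ and $H$. Let $h$ be the least $H$-degree of a curve on $X$.

For a fixed class $z$ and large $n$, Kodaira vanishing shows that $\Div(\beta-z)$ is a projective bundle over a component of $\Pic(X)$, with
\begin{equation}\label{div}
\dim\Div(\beta-z)=\frac12(\beta-z).(\beta-z-K)+p_g.
\end{equation}

\begin{prop}\label{nonint}
The sheaves in $\mm(\beta,\chi)$ with non-integral support form a locus of dimension at most $\beta^2-hn+O(1)$.
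\end{prop}
\begin{proof}
Let $\Gamma=\sum k_iC_i$ be non-integral, and let $C_1$ be a component of largest $H$-degree. Put $m=H.(\Gamma-C_1)$, so $m\geq h$. By the Hodge index theorem,
\[\sum_{i\in I}C_i^2\leq\sum_{i\in I}\frac{(H.C_i)^2}{H^2}\leq\frac{(H.C_1)(H.\beta)}{H^2}=\beta^2-mn.\]
By the definition of $\theta$,
\[Q(D_\Gamma)\leq\theta(\beta^2-N_\Gamma^2)\leq\theta\Big(\beta^2-\sum_{i\in I}C_i^2\Big).\]
So the bound of Proposition \ref{type} is at most
\[\beta^2-\frac{1-\theta}2\,mn+2bH^2n.\]
This is at most $\beta^2-hn$ as soon as $m\geq m_0:=2(2bH^2+h)/(1-\theta)$.

Suppose $m<m_0$. Then $Z=\Gamma-C_1$ belongs to a bounded family which does not depend on $n$, and $k_1=1$ since $n$ is large. By (\ref{div}), such supports form a set of dimension at most $\frac12(\beta^2-K.\beta)-mn+O(1)$. In Proposition \ref{fibre} we have $l_1=1$, and the contribution of the other $l_i$ is bounded. So the fibres have dimension at most $\frac12(\beta^2+K.\beta)+O(1)$. The total is at most $\beta^2-hn+O(1)$.
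\end{proof}

\begin{rem}
The coefficient $h$ is optimal. To see this, take line bundles on the union of a curve of degree $h$ and a general residual curve.
\end{rem}

The hypothesis on $\theta$ also controls the obstruction spaces.

\begin{lemma}\label{trace}
For every $F\in\mm(\beta,\chi)$ the trace $\Ext^2(F,F)\ra H^2(\mo_X)$ is surjective.
\end{lemma}
\begin{proof}
The trace is Serre dual to the natural map $H^0(K)\ra\Hom(F,F\otimes K)$. Suppose that a nonzero section of $K$, with divisor $\sum a_iC_i$ and all $a_i\geq1$, annihilates $F$. Then the support of $F$ is $\Gamma=\sum k_iC_i$ with $k_i\geq0$, and
\[\sum_i\frac{k_i^2}{a_i}\,K.C_i-\Gamma^2=\sum_{i<j}a_ia_j\Big(\frac{k_i}{a_i}-\frac{k_j}{a_j}\Big)^2C_i.C_j\geq0.\]
Hence $Q(\Gamma)\geq\beta^2$. The splitting $(0,\Gamma)$ of $nH$ then gives $\theta\geq1$, a contradiction.
\end{proof}

Recall that a line bundle $L$ is \emph{$m$-very ample} if $H^0(L)\ra H^0(L|_W)$ is onto for every subscheme $W$ of length at most $m+1$. For an integral curve $C$, let $\delta(C)$ be its arithmetic genus minus its geometric genus.

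\begin{lemma}\label{smooth}
Let $F\in\mm(\beta,\chi)$ have integral support $C$. If $L=\mo_X(C)$ is $\delta(C)$-very ample, then $\mathrm{ext}^2(F,F)=p_g$.
\end{lemma}
\begin{proof}
The algebra $\mathcal{A}=\mathcal{E}nd(F)$ lies between $\mo_C$ and its normalization. As $C$ is Gorenstein, $\mathfrak{c}=\mathcal{H}om_C(\mathcal{A},\mo_C)$ is an ideal of $\mo_C$ of colength at most $\delta(C)$. Serre duality on $X$ and on $C$ gives
\[\mathrm{ext}^2(F,F)=h^0(\mathcal{A}\otimes K)=h^1(\mathfrak{c}\otimes L).\]
By the hypothesis on $L$, this equals $h^1(L|_C)$. Since $H^1(L)=H^2(L)=0$, we have $h^1(L|_C)=p_g$.
\end{proof}

\begin{thm}\label{irr}
Assume $\theta(H)<1$. There is $c>0$ such that for $n\gg0$ and every $\chi$, the stack $\mm(nH,\chi)$ is an irreducible normal local complete intersection of dimension $n^2H^2+p_g$. Its singular locus and the locus of non-integral supports have codimension at least $cn$. The space $M^{ss}(nH,\chi)$ is irreducible and normal, and $M(nH,\chi)$ is locally factorial.
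\end{thm}
\begin{proof}
By a theorem of Mukai and Artamkin (\cite{art}, see also Section 4.5 in \cite{hl}), the trace of an obstruction to deforming $F$ is the obstruction to deforming $\det F$. The latter vanishes in characteristic 0. By Lemma \ref{trace}, the miniversal deformation space of $F$ is therefore cut out in $\Ext^1(F,F)$ by at most $\mathrm{ext}^2(F,F)-p_g$ equations. So every irreducible component of the stack has dimension at least
\[\mathrm{ext}^1(F,F)-\mathrm{ext}^2(F,F)+p_g-\hom(F,F)=\beta^2+p_g.\]
Moreover the stack is a local complete intersection if it has this dimension.

The sheaves with smooth support are the line bundles of a fixed degree on smooth connected curves of class $\beta$. By (\ref{div}) they form a non-empty irreducible open substack of dimension $\beta^2+p_g$. Over any integral curve, the fibre of $\pi$ has dimension at most $\frac12(\beta^2+K.\beta)$ by Proposition \ref{fibre}. So the sheaves with singular integral support form a locus of smaller dimension. By Proposition \ref{nonint}, so do the sheaves with non-integral support. Neither locus can contain the generic point of a component. Hence the stack is an irreducible local complete intersection of dimension $\beta^2+p_g$.

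A product of $m$ very ample line bundles is $m$-very ample. So for some $c>0$, every line bundle of class $nH$ is $m$-very ample with $m=\lceil cn\rceil$. By Proposition 2.1 in \cite{kst}, a general $m$-dimensional subsystem of an $m$-very ample linear system contains no integral curve with $\delta>m$. Such curves therefore have codimension greater than $m$ in $\Div(\beta)$. Over the other integral curves the stack is smooth, by Lemma \ref{smooth} and the first paragraph. Together with Proposition \ref{nonint} this gives the codimension bounds, after decreasing $c$ if necessary.

The stack is normal by Serre's criterion. Being the good moduli space of a non-empty open substack, $M^{ss}(\beta,\chi)$ is irreducible and normal. Finally $M(\beta,\chi)$ is a local complete intersection which is regular in codimension 3. It is locally factorial by Grothendieck's theorem (Expos\'e XI, Corollaire 3.14 in \cite{sga}).
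\end{proof}

\section{Components of excess dimension.}
In this section $\theta(H)$ is arbitrary and $\chi$ is fixed. For $s>0$, let $\mm_{\leq s}\subset\mm(nH,\chi)$ consist of the sheaves whose support has all multiplicities at most $sn$. It is open. Indeed, for each $k$, the divisors of the form $kZ+Z'$ with $Z>0$ and $Z'\geq0$ form the image of a proper morphism to $\Div(nH)$.

Apply Proposition \ref{type}, noting that $(N_\Gamma/n,D_\Gamma/n)$ is a splitting of $H$. We obtain
\begin{equation}\label{upper}
\dim\mm_{\leq s}\leq(H^2+e_s)n^2+2bH^2n.
\end{equation}
The next proposition shows that the leading term is attained.

\begin{prop}\label{lower}
Let $(N,D)$ be a splitting of $H$, with $N$ ample, $D=\sum_{i=1}^\rho d_iC_i$ and $0<d_i\leq s$.

(1) For $n\gg0$, $\mm_{\leq s}$ contains a constructible subset of dimension
\[\frac12\big(H^2+N^2+Q(D)\big)n^2+O(n).\]

(2) If $\chi\neq0$, and every $C_i$ has $K.C_i\geq0$ and positive arithmetic genus, this subset can be chosen to consist of stable sheaves.
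\end{prop}
\begin{proof}
(1) Put $k_i=\lfloor nd_i\rfloor$, $\beta_i=k_i[C_i]$ and $\beta_0=nH-\sum_{i\geq1}\beta_i$. Numerically, $\beta_0$ differs from $nN$ by a bounded class. So for large $n$, a line bundle of class $\beta_0$ is very ample and has no higher cohomology. Let $B$ be the set of smooth curves in its linear system which differ from all $C_i$. Then $\dim B=\frac12n^2N^2+O(n)$.

Let $\mf$ be the stack of pairs consisting of $A\in B$ and a filtered sheaf $F_0\subset\cdots\subset F_\rho=F$, with factors $E_j$ of the following kinds.
\begin{itemize}
\item If $K.C_i\geq0$, then $E_i$ is a vector bundle of rank $k_i$ on $C_i$ with $\chi(E_i)=0$.
\item If $K.C_i<0$, then $E_i$ is a line bundle of degree 0 on the curve $k_iC_i$.
\item $E_0=F_0$ is a line bundle on $A$, of the degree which makes $\chi(F)=\chi$.
\end{itemize}
The stack of vector bundles on a projective curve is smooth of dimension $-\chi(\mathcal{E}nd)$. For the three kinds of factors this dimension is, respectively,
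\[\frac12(\beta_i^2+k_i^2K.C_i),\qquad\frac12(\beta_i^2+K.\beta_i),\qquad\frac12(\beta_0^2+K.\beta_0).\]
The pure sheaves $E_j$ and $F_{j-1}$ have no common component in their supports. So $\Hom(E_j,F_{j-1})$ and $\Ext^2(E_j,F_{j-1})$ vanish, and $\mathrm{ext}^1(E_j,F_{j-1})=\sum_{i<j}\beta_i.\beta_j$. Thus $\mf$ is an iterated vector bundle over the stack of factors. It is smooth of pure dimension $\frac12(H^2+N^2+Q(D))n^2+O(n)$.

The sheaf $F$ determines $A$, and $F_j$ is its maximal subsheaf supported on $A\cup C_1\cup\cdots\cup C_j$. Hence $\mf\ra\mm_{\leq s}$ is injective on isomorphism classes and bijective on automorphism groups. The image of any non-empty open substack of finite type has the required dimension.

(2) Stability is an open condition, so it suffices to find one stable sheaf in $\mf$. The duality $F\mapsto\mathcal{E}xt^1(F,K)$ preserves supports and stability and changes the sign of $\chi$. So we may assume $\chi<0$. Write $\deg F=c_1(F).\mo_X(1)$ and $\mu(F)=\chi(F)/\deg F$.

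Since $C_i$ has positive arithmetic genus, it carries $k_i$ pairwise non-isomorphic line bundles $\xi_{ij}$ with $\chi(\xi_{ij})=0$. Let $E=\bigoplus_{i,j}\xi_{ij}$. This is a sum of distinct stable sheaves of slope 0. So every subsheaf of $E$ has Euler characteristic at most 0, with equality only for sums of some of the $\xi_{ij}$.

Fix an integer $r$, independent of $n$, such that $r\,N.C_i>d_i$ for all $i$. For each $i$, divide the $\xi_{ij}$ into $\lceil k_i/r\rceil$ blocks of at most $r$ summands. A general $A\in B$ meets $C_i$ in $nN.C_i+O(1)$ distinct points, none of which lies on another $C_{i'}$. So for large $n$ we can assign to each block $\sigma$ on $C_i$ its own point $x_\sigma\in A\cap C_i$. For a line bundle $G'$ on $A$ define
\[F:=\ker\Big(G'\oplus E\ra\bigoplus_\sigma\mo_{x_\sigma}\Big).\]
Here the component at $\sigma$ is nonzero on $G'$ and on each summand in the block $\sigma$, and is zero on the other summands. With $G=G'(-\sum x_\sigma)$ there is an exact sequence
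\[0\ra G\ra F\ra E\ra0.\]
Choose $G'$ so that $\chi(G)=\chi$. Then $F$ defines a point of $\mf$.

Let $0\neq F'\subsetneq F$. If $F'\cap G\neq0$, then $\chi(F')\leq\chi(G)=\chi<0$ and $\deg F'\leq\deg F$. One of these two inequalities is strict, so $\mu(F')<\mu(F)$.

If $F'\cap G=0$, then $F'$ is supported on $\bigcup C_i$, so its projection to $G'$ is zero. Hence $F'$ lies in $\bigoplus_\sigma K_\sigma$, where $K_\sigma$ is the kernel of the map from the block $\sigma$ to $\mo_{x_\sigma}$. No $\xi_{ij}$ lies in $K_\sigma$. So every nonzero subsheaf of $K_\sigma$ has Euler characteristic at most $-1$, and its degree is at most $r'=r\max_i\deg\mo_{C_i}$. It follows that $\mu(F')\leq-1/r'$. Since $\mu(F)\ra0$ as $n\ra\infty$, again $\mu(F')<\mu(F)$. Thus $F$ is stable.
\end{proof}

\begin{thm}\label{red}
We have $\dim\mm(nH,\chi)=(H^2+e(H))n^2+o(n^2)$. For every $t\in[0,e(H)]$ there are irreducible components $\mz_n$ of $\mm(nH,\chi)$ with $\dim\mz_n/n^2\ra H^2+t$.

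If $\chi\neq0$ and $X$ has no smooth rational curve of negative self-intersection, both statements hold for $M(nH,\chi)$.
\end{thm}
\begin{proof}
By Lemma \ref{cont}, choose $s$ with $e_s=t$. Then (\ref{upper}), Proposition \ref{lower} (1) and Lemma \ref{cont} give
\[\dim\mm_{\leq s}=(H^2+t)n^2+o(n^2).\]
Since $\mm_{\leq s}$ is open, the closure of one of its components of maximal dimension is a component of $\mm(nH,\chi)$. For $s\geq H^2$ we have $\mm_{\leq s}=\mm(nH,\chi)$, which gives the dimension formula.

For the last statement, let $(N,D)$ be a splitting with $N$ ample and all $d_i\leq s$. By adjunction, an integral curve with $K.C<0$ is either nef or a $(-1)$-curve, and the second case is excluded. So we may move all components with $K.C_i<0$ from $D$ to $N$. This keeps $N$ ample, keeps $Q(D)$, and does not decrease $N^2$.

A remaining component of arithmetic genus 0 would be a smooth rational curve with $C_i^2\leq-2$, which is also excluded. So Proposition \ref{lower} (2) applies, and the stable locus of $\mm_{\leq s}$ has dimension $(H^2+e_s)n^2+o(n^2)$. We conclude as before.
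\end{proof}

\begin{rem}\label{witness}
On an arbitrary surface, suppose there is a splitting with $N^2+Q(D)>H^2$ whose curves satisfy the conditions of Proposition \ref{lower} (2). Then the same proof shows that, for fixed $\chi\neq0$ and large $n$, $M(nH,\chi)$ is reducible and has a component whose dimension exceeds the expected one by a positive multiple of $n^2$.
\end{rem}

\section{Examples.}
If $-K$ is nef, then $\theta(H)=0$ for every $H$. The examples below go beyond this case.

\begin{example}[Hirzebruch surfaces]
Let $X$ be a Hirzebruch surface whose negative section has $\sigma^2=-a\leq-3$. Every other integral curve is nef and meets $K$ negatively, so it can be moved from $D$ to $N$ without decreasing the ratio that defines $\theta$. For $D=d\sigma$ this ratio is
\[\frac{(a-2)d^2}{2d\,H.\sigma+ad^2}.\]
Hence $\theta(H)\leq1-2/a$, and Theorem \ref{irr} applies to every ample class.
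\end{example}

\begin{example}[Elliptic surfaces]
Let $X$ be minimal of Kodaira dimension 1. Then $K\equiv af$, where $f$ is the class of a fibre and $a>0$. Take $H=H_0+mf$ with $H_0$ ample and $m>0$. In any splitting, a component with $f.C_i>0$ has $d_i\leq f.H_0$. So $Q(D)\leq a(f.H_0)(f.D)$, while $H^2-N^2\geq m\,f.D$. Therefore $\theta(H)\leq a(f.H_0)/m$, which is less than 1 for large $m$.
\end{example}

\begin{example}[Picard number 1]
Suppose $X$ has Picard number 1. Let $H$ be the class of a curve of least degree, and write $K\equiv aH$. If $D\equiv\tau H$ with $0<\tau\leq1$, then $N^2=(1-\tau)^2H^2$ and $Q(D)\leq a_+\tau^2H^2$. Equality holds when $D$ is a multiple of that curve. Hence
\[\theta(H)=a_+,\qquad e(H)=\frac12(a-1)_+H^2.\]
For a very general surface of degree $d\geq4$ in $\p^3$ this gives $\theta(H)=d-4$. If $d\geq6$ and $\chi\neq0$, the dimensions of the components of $M(nH,\chi)$, divided by $n^2$, accumulate at every point of $[d,\frac{d(d-3)}2]$. The quintic lies on the threshold.
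\end{example}

\begin{example}[A rational surface above the threshold]
Let $X$ be the blow-up of $\p^2$ at the 16 base points of a general pencil of quartics. A smooth member $C$ of the pencil has genus 3, with $C^2=0$ and $K.C=4$. Let $A$ be ample and $H=A+mC$. For the splitting $(A,mC)$ we have
\[N^2+Q(D)-H^2=4m^2-2m\,A.C.\]
This is positive when $m>A.C/2$. By Remark \ref{witness}, $M(nH,1)$ is then reducible for all large $n$. So in the irreducibility theorems of \cite{y1}, the hypothesis involving $K$ cannot be replaced by asking that the class be a large multiple of an ample class.
\end{example}

\end{document}
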